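\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\se}{\setminus}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Rt}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\bf A short proof of uniqueness in inverse acoustic and electromagnetic
scattering with phaseless near-field data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits two uniqueness theorems of Xu, Zhang and Zhang
({\em Inverse Probl. Imaging \bf14} (2020), 489--510). They state that an acoustic or
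electromagnetic obstacle, or a refractive index, is determined at a fixed frequency by
phaseless near-field data due to pairs of sources on two concentric spheres. We give
short proofs of both theorems under their original hypotheses. The idea is to move one
source of the pair to the receiver, where its field becomes a reference wave of known
phase. Phase retrieval then comes down to an elementary lemma on complex numbers, which
serves for both the Helmholtz and the Maxwell equations. No phase functions are
introduced, and the case distinctions of the original proofs disappear.
\end{abstract}

\section{Introduction}\label{sec1}

In radar, sonar and medical imaging one tries to identify an object from the waves that
it scatters. When both amplitude and phase are recorded, uniqueness at a fixed frequency
is classical (see \cite{CK,Kirsch}). Many detectors record only the amplitude, and this
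leads to inverse scattering with phaseless data.

For point sources, uniqueness with phaseless data was proved by Klibanov \cite{K14} using
an interval of frequencies, and by Novikov \cite{N15} using one frequency and an open set
of source--receiver pairs. Superpositions of two incident waves were used in
\cite{RY,XZZ18}. Xu, Zhang and Zhang \cite{XZZ} then showed that superpositions of point
sources or of electric dipoles on two spheres determine an obstacle with its boundary
condition, or a possibly absorbing medium. Their proofs write the fields in polar form on
small sets free of zeros and split into the two branches of a cosine equation. An unknown
unimodular factor is identified in each branch, and the complex conjugate branch is
finally excluded. For the Maxwell equations this takes three lemmas with further
subcases. The same scheme appears in \cite{Xu23,ZSGL} for other configurations; see also
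\cite{GLN} for rough surfaces.

Recently, Wang and Liao \cite{WL} proved uniqueness and optimal stability for real
potentials in $H^2$ from single point sources on one analytic surface. To recover the
phase they continue $|x-y|$ analytically through the diagonal $x=y$, where it changes
sign, and they settle the remaining ambiguity with a flux identity for the Green function.
Their theorem needs fewer data than \cite{XZZ}, and we do not reprove it. It does not cover
obstacles, absorbing media or electromagnetic waves.

The aim of this paper is to prove both main theorems of \cite{XZZ} in a simpler way. If
$w(x,y)$ is the total field at $x$ of a point source at $y$, then
\[
\lim_{y\to x}\bigl(|w(x,y)+w(x,y_0)|-|w(x,y)|\bigr)=\Rt w(x,y_0),
\]
because $4\pi|x-y|w(x,y)\to1$. A source next to the receiver thus plays the part of the
strong reference wave in holography \cite{Gabor}. Taking such a limit at the outset
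(Lemma~\ref{ref}) replaces the whole analysis of phase functions in \cite{XZZ}. Neither
the continuation through the diagonal nor the flux identity of \cite{WL} is needed, and
all types of scatterers are treated at once.

The gain is largest in the electromagnetic case. There the limit gives the imaginary part
of the tangential electric field on both spheres. The problem becomes linear, and no
conjugate branch arises.

Several ingredients are borrowed. From \cite{XZZ} we keep the expansion of the squared
modulus, the auxiliary function \eqref{h} and its boundary value problem between the
spheres, the oblique approach to the dipole singularity, and the final reduction to the
classical theorems for data with phase. The singularity of the source is also used in
\cite{XZZ,ZSGL}, at a later stage, to identify the unimodular factor. That a scalar
radiating field is determined by its imaginary part on two nested surfaces is noted by
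Novikov \cite[Theorem~4 and the final remark]{N25}; we use the vector analogue.

Section~\ref{direct} describes the models and lists the classical results that we quote.
The acoustic theorem is proved in Section~\ref{acoustic} and the electromagnetic theorem
in Section~\ref{em}. Section~\ref{con} contains concluding comments.

\section{The direct scattering problems}\label{direct}

The models are those of \cite{XZZ}. The wave number $k>0$ is fixed, and $D\subset\R^3$ is
a bounded domain with $C^2$ boundary, outward unit normal $\nu$ and connected exterior.
Let $B_R:=\{|x|<R\}$, let $\ov D\subset B_{R_1}$ and let $R_2>R_1$. We choose $R_0<R_1$
such that $B_{R_0}$ contains the closures of the scatterers under consideration, and put
\[
\Omega:=\R^3\se\ov{B_{R_0}},\qquad S_1:=\pa B_{R_1},\qquad S_2:=\pa B_{R_2},\qquad
A:=B_{R_2}\se\ov{B_{R_1}}.
\]
The boundary of an obstacle has a Lipschitz dissection
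$\pa D=\Gamma_D\cup\Pi\cup\Gamma_I$, where either of the relatively open parts
$\Gamma_D,\Gamma_I$ may be empty. The refractive index $n$ of a medium satisfies
$\Rt n>0$, $\I n\ge0$ and $n=1$ outside $\ov D$. For the well-posedness of the problems
below see \cite{CC,CCM,CK,Kirsch}.

\subsection{The acoustic case}

A solution $u$ of the Helmholtz equation $\Delta u+k^2u=0$ outside a ball is
{\em radiating} if
\begin{equation}\label{rc}
\pa_ru-iku=o(1/r)\qquad\text{uniformly as }r=|x|\to\infty.
\end{equation}
Its far-field pattern is $u^\infty(\hat x):=\lim_{r\to\infty}re^{-ikr}u(r\hat x)$, with
$\hat x$ in the unit sphere $\Sp^2$.

An incident field $w^i$ produces a radiating scattered field $w^s$ and the total field
$w=w^i+w^s$. For an obstacle, $w^s$ solves the Helmholtz equation outside $\ov D$, and the
boundary condition $\mathscr Bw=0$ reads
\[
w=0\ \text{ on }\Gamma_D,\qquad \pa_\nu w+\eta w=0\ \text{ on }\Gamma_I,
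\]
with $\eta$ continuous and $\I\eta\ge0$. For a medium, $n\in L^\infty(\R^3)$ and
$\Delta w^s+k^2nw^s=k^2(1-n)w^i$ in $\R^3$.

We write $w^s(x,y)$, $w(x,y)$ and $w^\infty(\hat x,y)$ for the scattered field, the total
field and the far-field pattern of $w^s$ when the incident field is the point source
\[
\Phi(x,y):=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad y\in\Omega.
\]
Two superposed sources at $y$ and $y_0$ have the total field $w(x,y)+w(x,y_0)$. For the
incident plane wave $e^{ikx\cdot d}$, $d\in\Sp^2$, the scattered field is $u^s(x,d)$ and
its far-field pattern is $u^\infty(\hat x,d)$.

\subsection{The electromagnetic case}

We eliminate the magnetic field $H=(ik)^{-1}\curl E$ and write the Maxwell equations as
\begin{equation}\label{max}
\curl\curl E-k^2E=0.
\end{equation}
A solution is {\em radiating} if $H\times x-|x|E\to0$ uniformly as $|x|\to\infty$, and its
far-field pattern is defined as before. Again $E=E^i+E^s$ with $E^s$ radiating. For an
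obstacle, $E^s$ solves \eqref{max} outside $\ov D$, and $\mathscr BE=0$ reads
\[
\nu\times E=0\ \text{ on }\Gamma_D,\qquad
\nu\times\curl E-i\lambda(\nu\times E)\times\nu=0\ \text{ on }\Gamma_I,
\]
with $\lambda\ge0$ continuous. For a medium, $n\in C^{2,\gamma}(\R^3)$ with $0<\gamma<1$,
and $\curl\curl E^s-k^2nE^s=k^2(n-1)E^i$ in $\R^3$.

The electric dipole at $y\in\Omega$ with polarization $p\in\R^3$ is
$E^i(x,y)p:=\frac ik\curl_x\curl_x[p\Phi(x,y)]$. With $r=|x-y|$ and $\omega=(y-x)/r$ we
have
\begin{equation}\label{dip}
E^i(x,y)=ik\Phi I+\frac ik\nabla_x\nabla_x\Phi
=\frac{i}{4\pi kr^3}\bigl(3\omega\omega^\top-I+O(r)\bigr),\qquad r\to0.
\end{equation}
The resulting fields are linear in $p$ and are given by matrices $E^s(x,y)$, $E(x,y)$ and
$E^\infty(\hat x,y)$. For the incident plane wave $\frac ik\curl\curl[pe^{ikx\cdot d}]$,
the scattered field is $\cE^s(x,d)p$ and its far-field pattern is $\cE^\infty(\hat x,d)p$.

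Let $S_1^*,S_2^*$ be the spheres $S_1,S_2$ without their north and south poles. In
spherical coordinates, the vectors
\[
\bm e_\phi:=(-\sin\phi,\cos\phi,0),\qquad
\bm e_\theta:=(\cos\theta\cos\phi,\cos\theta\sin\phi,-\sin\theta)
\]
form a continuous real orthonormal tangent frame on $S_1^*\cup S_2^*$. For distinct
points $x,y$ of this set we put
\[
E^{ml}(x,y):=\bm e_m(x)\cdot E(x,y)\bm e_l(y),\qquad m,l\in\{\phi,\theta\}.
\]
The phaseless data are the numbers $|\tau_1E^{ml'}(x,y_1)+\tau_2E^{ml}(x,y_2)|$, where
$\tau_1,\tau_2\in\{0,1\}$ switch the dipoles at $y_1,y_2$ on or off.

\subsection{Classical results}

We quote the following facts. None of them concerns phaseless data.

\begin{itemize}
\item[(F1)] {\em Analyticity.} Solutions of the Helmholtz equation are real analytic. The
Cartesian components of a (radiating) solution of \eqref{max} are (radiating) solutions
of the Helmholtz equation \cite[Chapters 2 and 6]{CK}.

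\item[(F2)] {\em Rellich's lemma.} A solution of the Helmholtz equation in $\{|x|>R\}$
which is uniformly $o(1/|x|)$ at infinity is zero \cite[Lemma 2.12]{CK}.

\item[(F3)] {\em Exterior uniqueness.} A radiating solution of the Helmholtz equation in
$\Omega$ is zero if it vanishes on a nonempty open subset of $S_1$ or $S_2$. A radiating
solution of \eqref{max} in $\Omega$ is zero if its tangential part vanishes on such a
set. Indeed, the trace vanishes on the whole sphere by (F1), the field vanishes outside
that sphere by uniqueness for the exterior problem \cite[Chapters 3 and 6]{CK}, and then
it vanishes in $\Omega$ by (F1).

\item[(F4)] {\em Reciprocity.} For $x,y\in\Omega$ and $d\in\Sp^2$,
\begin{align}
w^s(x,y)&=w^s(y,x), & E^s(x,y)&=E^s(y,x)^\top,\label{rec}\\
u^s(x,d)&=4\pi w^\infty(-d,x), & \cE^s(x,d)&=4\pi E^\infty(-d,x)^\top.\label{mix}
\end{align}
See \cite[Theorems 3.16, 3.17, 6.31 and 6.32]{CK} and \cite[Chapter 2]{Potthast}. These
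relations come from Green's second theorem and hold for all the models above. By
\eqref{rec}, $w^s(x,y)$ and $E^s(x,y)$ stay bounded as $y\to x$ with $x$ fixed.

\item[(F5)] {\em Uniqueness with phase.} Two acoustic obstacles with the same $u^\infty$
on $\Sp^2\times\Sp^2$ coincide and have the same boundary condition
(\cite[Theorem 5.6]{CK}; see also \cite[Chapter 8]{CC}). Two acoustic media with the same
$u^\infty$ have the same refractive index \cite[Theorem 6.26]{Kirsch}. The same
statements hold with $\cE^\infty$ for electromagnetic obstacles
(\cite[Theorem 7.1]{CK}; see also \cite{CCM,Kress}) and media \cite[Theorem 4.9]{Hahner}.
The proofs in \cite{XZZ} end with these same theorems.
\end{itemize}

\section{Inverse acoustic scattering with phaseless total-field data}\label{acoustic}

From now on a subscript $j=1,2$ on a field refers to the $j$th of two scatterers. The
following result is \cite[Theorem 3.1]{XZZ}.

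\begin{theorem}\label{ta}
Let $\ov{D_1\cup D_2}\subset B_{R_1}$ and $y_0\in S_1$, and suppose that $k^2$ is not a
Dirichlet eigenvalue of $-\Delta$ in $A$. Suppose that, for both $S=S_1$ and $S=S_2$,
\begin{align}
|w_1(x,y)|&=|w_2(x,y)|, && x\in S,\ y\in S\cup\{y_0\},\ x\ne y,\label{a1}\\
|w_1(x,y)+w_1(x,y_0)|&=|w_2(x,y)+w_2(x,y_0)|, && x,y\in S,\ x\ne y,y_0.\label{a2}
\end{align}

{\rm(a)} If the scatterers are obstacles $D_1,D_2$ with boundary conditions
$\mathscr B_1,\mathscr B_2$, then $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$.

{\rm(b)} If they are media with refractive indices $n_1,n_2\in L^\infty(\R^3)$, then
$n_1=n_2$.
\end{theorem}

The proof uses two lemmas. In the first, $a_j$ stands for the field of a source that
approaches the receiver $x$, and $b_j$ for the field of a fixed source.

\begin{lemma}\label{ref}
Let $b_1,b_2\in\C$, and let $a_1,a_2$ be complex functions on a set that accumulates at
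a point $x$. Suppose that
\begin{equation}\label{mod}
|a_1|=|a_2|,\qquad |b_1|=|b_2|,\qquad |a_1+b_1|=|a_2+b_2|
\end{equation}
on this set. Suppose also that there are a positive function $\rho$ and a real number
$c\ne0$ such that $\rho(z)a_j(z)\to c$ as $z\to x$ for $j=1,2$. Then

{\rm(i)} $\Rt b_1=\Rt b_2$;

{\rm(ii)} if $b_1\ne\ov{b_2}$, then $a_1(z)=a_2(z)$ for all $z\ne x$ close to $x$.
\end{lemma}

\begin{proof}
Squaring \eqref{mod} gives $\Rt(a_1\ov{b_1})=\Rt(a_2\ov{b_2})$. Multiply by $\rho$ and let
$z\to x$ to obtain (i).

By (i) and $|b_1|=|b_2|$, the numbers $b_1,b_2$ are equal or conjugate. So in (ii) we
have $b_1=b_2=:b$ with $\I b\ne0$. Then $a_1\ov b$ and $a_2\ov b$ have the same modulus
and the same real part. Near $x$ their imaginary parts have the same sign, since
$\rho\I(a_j\ov b)\to-c\I b\ne0$. Hence $a_1\ov b=a_2\ov b$ near $x$.
\end{proof}

\begin{lemma}\label{inout}
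If $u$ and $\ov u$ are both radiating solutions of the Helmholtz equation in $\{|x|>R\}$,
then $u=0$ there.
\end{lemma}

\begin{proof}
By \eqref{rc}, both $\pa_ru-iku$ and $\pa_ru+iku$ are $o(1/r)$. Hence $u=o(1/r)$, and (F2)
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta}]
The function
\begin{equation}\label{h}
h(x):=w_1(x,y_0)-\ov{w_2(x,y_0)}
=\frac{i\sin k|x-y_0|}{2\pi|x-y_0|}+w_1^s(x,y_0)-\ov{w_2^s(x,y_0)}
\end{equation}
extends across $y_0$ to a solution of the Helmholtz equation in $\Omega$. It cannot vanish
identically on $S_1\cup S_2$. Otherwise $h=0$ in $A$ by the eigenvalue assumption, and
hence in $\Omega$ by (F1). Lemma~\ref{inout} would then give $w_1(x,y_0)=0$ for $|x|>R_1$,
whereas $|w_1(x,y_0)|\to\infty$ as $x\to y_0$. So one of the two spheres, say $S$, has a
nonempty open subset $U\subset S\se\{y_0\}$ on which $h$ has no zero.

Fix $x\in U$ and put
\[
a_j(z):=w_j(x,z)\quad(z\in S\se\{x\}),\qquad b_j:=w_j(x,y_0).
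\]
Then \eqref{mod} holds by \eqref{a1} and \eqref{a2}. Moreover, $4\pi|x-z|a_j(z)\to1$ as
$z\to x$, and $b_1-\ov{b_2}=h(x)\ne0$. By Lemma~\ref{ref}(ii) and \eqref{rec},
\[
w_1^s(z,x)=w_2^s(z,x)\qquad\text{for all $z\in S$ close to $x$}.
\]
By (F3) this holds for all $z\in\Omega$, so \eqref{mix} gives $u_1^s(x,d)=u_2^s(x,d)$ for
every $d\in\Sp^2$. As $x\in U$ was arbitrary, (F3) yields $u_1^s(\cdot,d)=u_2^s(\cdot,d)$
in $\Omega$. Thus $u_1^\infty=u_2^\infty$, and (a) and (b) follow from (F5).
\end{proof}

\begin{remark}
The argument also gives the two-dimensional version in \cite[Remark 3.4]{XZZ}. There
$\Phi=\frac i4H_0^{(1)}(k|x-y|)$, whose imaginary part $\frac14J_0(k|x-y|)$ is again
smooth. One takes $\rho(z)=2\pi/\log(1/|x-z|)$ near $x$ in Lemma~\ref{ref} and replaces
$o(1/r)$ by $o(r^{-1/2})$ in Lemma~\ref{inout}. This proves $u_1^\infty=u_2^\infty$, so
uniqueness holds for every class of planar scatterers for which (F5) is available.
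\end{remark}

\section{Inverse electromagnetic scattering with phaseless electric total-field data}
\label{em}

We call $k^2$ a {\em Maxwell eigenvalue} in $A$ if \eqref{max} has a nontrivial solution
in $A$ whose tangential part vanishes on $S_1\cup S_2$. The following result is
\cite[Theorem 4.2]{XZZ}.

\begin{theorem}\label{te}
Let $\ov{D_1\cup D_2}\subset B_{R_1}$, and suppose that $k^2$ is not a Maxwell eigenvalue
in $A$. Suppose that, for all $x\in S_1^*$ and $m\in\{\phi,\theta\}$,
\begin{equation}\label{e1}
|\tau_1E_1^{m\phi}(x,y_1)+\tau_2E_1^{m\theta}(x,y_2)|
=|\tau_1E_2^{m\phi}(x,y_1)+\tau_2E_2^{m\theta}(x,y_2)|
\end{equation}
whenever $y_1,y_2\in S_1^*\se\{x\}$ and $(\tau_1,\tau_2)\in\{(1,0),(0,1),(1,1)\}$, and
\begin{equation}\label{e2}
|\tau_1E_1^{ml'}(x,y_1)+\tau_2E_1^{ml}(x,y_2)|
=|\tau_1E_2^{ml'}(x,y_1)+\tau_2E_2^{ml}(x,y_2)|
\end{equation}
whenever $y_1\in S_1^*\se\{x\}$, $y_2\in S_2^*$, $l,l'\in\{\phi,\theta\}$ and
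$(\tau_1,\tau_2)\in\{(0,1),(1,1)\}$.

{\rm(a)} If the scatterers are obstacles $D_1,D_2$ with boundary conditions
$\mathscr B_1,\mathscr B_2$, then $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$.

{\rm(b)} If they are media with refractive indices $n_1,n_2\in C^{2,\gamma}(\R^3)$, then
$n_1=n_2$.
\end{theorem}

\begin{proof}
Fix $x\in S_1^*$ and $m\in\{\phi,\theta\}$. We show that the radiating solution
\[
V(y):=[E_1^s(y,x)-E_2^s(y,x)]\bm e_m(x),\qquad y\in\Omega,
\]
of \eqref{max} is zero.

Let $y\in(S_1^*\cup S_2^*)\se\{x\}$ and $l\in\{\phi,\theta\}$, and let $l'$ be the other
element of $\{\phi,\theta\}$. Let $z\in S_1^*\se\{x\}$ run over a short great circle arc
that leaves $x$ in the direction $t:=(\bm e_\phi(x)+\bm e_\theta(x))/\sqrt2$, and put
\[
a_j(z):=-iE_j^{ml'}(x,z),\qquad b_j:=-iE_j^{ml}(x,y).
\]
The first equality in \eqref{mod} is \eqref{e1} with one dipole switched off. The other
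two follow from \eqref{e2} if $y\in S_2^*$, and from \eqref{e1} if $y\in S_1^*$, because
$l'\ne l$. By \eqref{dip}, as $z\to x$,
\[
4\pi k|x-z|^3a_j(z)\to\bm e_m(x)\cdot(3tt^\top-I)\bm e_{l'}(x)=\tfrac32-\delta_{ml'}\ne0.
\]
Hence, by \eqref{rec} and Lemma~\ref{ref}(i),
\[
\bm e_l(y)\cdot\I V(y)=\I\bigl[E_1^{ml}(x,y)-E_2^{ml}(x,y)\bigr]=\Rt(b_1-b_2)=0.
\]
By continuity, the tangential part of $\I V$ vanishes on all of $S_1\cup S_2$. Since
\eqref{max} has real coefficients, $\I V$ solves it too. So $\I V=0$ in $A$ by the
eigenvalue assumption, and in $\Omega$ by (F1). The Cartesian components of $V$ are
therefore real and radiating, and Lemma~\ref{inout} gives $V=0$.

In particular the far-field pattern of $V$ vanishes. By \eqref{mix} this means that
\[
\bm e_m(x)\cdot[\cE_1^s(x,d)-\cE_2^s(x,d)]p=0\qquad\text{for all }d\in\Sp^2,\ p\in\R^3.
\]
As $x\in S_1^*$ and $m$ were arbitrary, (F3) yields $\cE_1^s(\cdot,d)=\cE_2^s(\cdot,d)$ in
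$\Omega$. Thus $\cE_1^\infty=\cE_2^\infty$, and (a) and (b) follow from (F5).
\end{proof}

\begin{remark}
The proof uses only part of the data. Condition \eqref{e2} is needed only for $l'\ne l$.
Measurements with both dipoles switched on are needed only when one of them lies on an
arbitrarily short arc ending at the receiver.
\end{remark}

\section{Conclusions}\label{con}

We have derived the acoustic and electromagnetic uniqueness theorems of \cite{XZZ} by
letting one of two superposed sources tend to the receiver. The passage from phaseless
near-field data to far-field data with phase uses only the leading singularity of the
source, reciprocity and the equations outside the scatterer. It therefore applies to any
other bounded scatterer for which the direct problem is well posed and (F4) holds. It does
rely on sources arbitrarily close to the receivers, so it does not cover separated source
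and receiver surfaces such as those in \cite{ZSGL}.

\begin{thebibliography}{99}

\bibitem{CC} F. Cakoni and D. Colton, {\em A Qualitative Approach to Inverse Scattering
Theory}, Springer, New York, 2014.

\bibitem{CCM} F. Cakoni, D. Colton and P. Monk, The electromagnetic inverse-scattering
problem for partly coated Lipschitz domains, {\em Proc. Roy. Soc. Edinburgh Sect. A
\bf134} (2004), 661--682.

\bibitem{CK} D. Colton and R. Kress, {\em Inverse Acoustic and Electromagnetic Scattering
Theory}, 3rd ed., Springer, New York, 2013.

\bibitem{Gabor} D. Gabor, A new microscopic principle, {\em Nature \bf161} (1948),
777--778.

\bibitem{GLN} J. Gao, J. Lv and T. Niu, Uniqueness in inverse electromagnetic scattering
by locally rough surfaces with phaseless near-field data, {\em Commun. Math. Res. \bf41}
(2025), 189--208.

\bibitem{Hahner} P. H\"ahner, {\em On Acoustic, Electromagnetic, and Elastic Scattering
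Problems in Inhomogeneous Media}, Habilitation thesis, Universit\"at G\"ottingen, 1998.

\bibitem{Kirsch} A. Kirsch, {\em An Introduction to the Mathematical Theory of Inverse
Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{K14} M. V. Klibanov, Phaseless inverse scattering problems in three dimensions,
{\em SIAM J. Appl. Math. \bf74} (2014), 392--410.

\bibitem{Kress} R. Kress, Uniqueness in inverse obstacle scattering for electromagnetic
waves, in {\em Proceedings of the URSI General Assembly}, Maastricht, 2002.

\bibitem{N15} R. G. Novikov, Formulas for phase recovering from phaseless scattering data
at fixed frequency, {\em Bull. Sci. Math. \bf139} (2015), 923--936.

\bibitem{N25} R. G. Novikov, A holographic global uniqueness in passive imaging,
{\em J. \'Ec. polytech. Math. \bf12} (2025), 1069--1081. Numbering as in
arXiv:2405.10333.

\bibitem{Potthast} R. Potthast, {\em Point Sources and Multipoles in Inverse Scattering
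Theory}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{RY} V. G. Romanov and M. Yamamoto, Phaseless inverse problems with interference
waves, {\em J. Inverse Ill-Posed Probl. \bf26} (2018), 681--688.

\bibitem{WL} Y. Wang and D. Liao, Optimal logarithmic stability and finite measurements in
phaseless inverse medium scattering, arXiv:2612.50551.

\bibitem{Xu23} X. Xu, Uniqueness in inverse scattering with phaseless near-field data
generated by superpositions of two incident plane waves, arXiv:2307.11969.

\bibitem{XZZ18} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse scattering problems
with phaseless far-field data at a fixed frequency, {\em SIAM J. Appl. Math. \bf78}
(2018), 1737--1753.

\bibitem{XZZ} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse acoustic and
electromagnetic scattering with phaseless near-field data at a fixed frequency,
{\em Inverse Probl. Imaging \bf14} (2020), 489--510. Numbering as in arXiv:1906.05116.

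\bibitem{ZSGL} D. Zhang, F. Sun, Y. Guo and H. Liu, Uniqueness in inverse acoustic
scattering with phaseless near-field measurements, arXiv:1905.08242.

\end{thebibliography}

\end{document}
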